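\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}

\title{Independent knots with the same trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K18, 57R65}
\keywords{Knot trace; Dehn surgery; Concordance; Open book; Knot Floer homology}

\begin{document}

\maketitle

\begin{abstract}
For every nonzero integer $n$, we construct infinitely many knots which have the same $n$-trace and are linearly independent in the algebraic concordance group. No other set of slopes allows this: knots which share a non-integral surgery, or two surgeries, have bounded genus and only finitely many Alexander polynomials. On the other hand, every nonzero rational slope is shared by arbitrarily many independent knots.
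\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in $S^3$. We write $M_K(r)$ for the result of $r$-surgery on $K$, where $r\in\Q$. For $n\in\Z$, the \emph{$n$-trace} $X_K(n)$ is the union of $B^4$ and an $n$-framed $2$-handle attached along $K$. Manifolds are smooth and oriented, and $\approx$ means an orientation-preserving diffeomorphism. A family of knots \emph{shares the $r$-surgery} if $M_K(r)\approx M_{K'}(r)$ for any two of its members, and likewise for traces.

Building on the annulus twist of Osoinach~\cite{Osoinach}, Abe and Jong~\cite{AJ} proved that, for each integer $n$, infinitely many distinct knots share an $n$-trace; see also \cite{AJLO}. There are two natural ways to ask for more.

\begin{prob}\label{prob:main}
\textup{(a)} Can the knots in such an infinite family be mutually non-concordant?
\textup{(b)} Which sets of slopes can an infinite family share?
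\end{prob}

The closest earlier results concern pairs of knots. Non-concordant pairs with the same $n$-trace were found by Miller and Piccirillo~\cite{MP} for $n=0$, and by Kegel and Motegi~\cite{KM} for every $n\ne0$. Kegel and Piccirillo~\cite{KP} found pairs sharing four traces, with framings $m+1,m+2,m+3,2m+2$. They asked about prescribed sets of slopes, and about infinite families with several common surgeries. Hayden, Piccirillo and Wakelin~\cite{HPW} found a pair sharing the $r$-surgery for every $r\in\Q$, after work of Brakes~\cite{Brakes} and Kawauchi~\cite{Kawauchi} on special slopes.

We call a family of knots \emph{independent} if it is linearly independent in Levine's algebraic concordance group. It is then linearly independent in the topological and smooth concordance groups as well. Our main theorem answers (a) for all $n\neq0$.

\begin{theorem}\label{thm:main}
For every nonzero integer $n$, there is an independent family of knots $J_0,J_1,J_2,\dots$ with
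\[ X_{J_0}(n)\approx X_{J_1}(n)\approx X_{J_2}(n)\approx\cdots . \]
\end{theorem}

The range of slopes in Theorem~\ref{thm:main} is optimal, even if we ask only for surgeries and weaken independence considerably.

\begin{theorem}\label{thm:slopes}
For a nonempty set $\mathcal S\subset\Q$, the following are equivalent.
\begin{enumerate}
\item $\mathcal S$ consists of a single nonzero integer.
\item Some infinite independent family shares the $r$-surgery for all $r\in\mathcal S$.
\item Some family with infinitely many Alexander polynomials shares the $r$-surgery for all $r\in\mathcal S$.
\item Some family of unbounded genus shares the $r$-surgery for all $r\in\mathcal S$.
\end{enumerate}
\end{theorem}

Finite families are less restricted. The next theorem replaces the pairs of \cite{HPW} by any finite number of independent knots. By Theorem~\ref{thm:slopes}, the number cannot be infinite when $r\notin\Z$.

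\begin{theorem}\label{thm:rational}
For every nonzero $r\in\Q$ and every $N\ge1$, there are $N$ independent knots which share the $r$-surgery.
\end{theorem}

Kegel and Piccirillo also asked whether knots sharing more than one surgery have the same knot Floer homology \cite[Section~4]{KP}. They need not.

\begin{theorem}\label{thm:three}
Let $n_1,n_2,n_3$ be distinct nonzero integers with even sum. There are knots $K$ and $K'$ with different Alexander polynomials such that $X_K(n_i)\approx X_{K'}(n_i)$ for $i=1,2,3$. In particular, any two nonzero framings can be prescribed.
\end{theorem}

Theorem~\ref{thm:slopes} does not answer (b) completely, since it leaves open infinite families of bounded genus. We also do not treat (a) for $n=0$. See Question~\ref{ques:open}.

The plan of the paper is the following. In Section~\ref{sec:construction}, we construct the knots $J_j$ from an open book of genus one and compute their Alexander polynomials. In Section~\ref{sec:extension}, we show that their traces are diffeomorphic. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:floer}, we prove Theorem~\ref{thm:slopes} using gradings in Heegaard Floer homology. Theorems~\ref{thm:rational} and~\ref{thm:three} are proved in Section~\ref{sec:finite}.

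\section{Construction of knots}\label{sec:construction}

The Alexander polynomial $\Delta_K(t)$ is normalized to be symmetric with $\Delta_K(1)=1$. For $w\in\Z$, put
\[ \delta_w=(1-t^w)(1-t^{-w}). \]
At $t=e^{i\theta}$ we have $\delta_w=4\sin^2(w\theta/2)$. The \emph{dual} of a surgery is the core of the attached solid torus. For an integral surgery, the dual carries the framing that undoes the surgery.

\subsection{Doubling}

\begin{definition}
Let $c$ be a framed knot in a $3$-manifold, and let $A$ be an annulus with core $c$ which induces the framing. Attach a band joining the two components of $\partial A$, so that the union is an embedded orientable surface $S$. Thus $S$ is a once-punctured torus. Let $\ell\subset S$ consist of the core of the band and an arc across $A$. We call $\partial S$, framed by $S$, a \emph{double of $c$ along $\ell$}.
\end{definition}

Let $W$ be a solid torus, and identify $H_1(W)$ with $\Z$. Its universal cover is $D^2\times\R$, with deck transformation $t$. For disjoint null-homologous knots $c,d\subset W$ with chosen lifts $\tilde c,\tilde d$, put
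\[ P(c,d)=\sum_{k\in\Z}\lk(\tilde c,t^k\tilde d)\,t^k . \]
If $c$ is framed, put $P(c)=P(c,c^+)$, where $c^+$ is the push-off and its lift is the push-off of $\tilde c$.

\begin{lem}\label{lem:double}
Let $c\subset W$ be a null-homologous framed knot, and let $c'=\partial S\subset W$ be a double of $c$ along a loop of class $w$. Then $P(c')=\delta_wP(c)$. If $d$ is a null-homologous knot disjoint from $S$ and $P(c,d)=0$, then $P(c',d)=0$.
\end{lem}

\begin{proof}
Let $\tilde S$ be the preimage of $S$. In $\pi_1(S)$, the loop $c'$ is a commutator of $c$ and $\ell$. Hence a lift of $c'$ represents $\pm t^k(1-t^w)[\tilde c]$ in $H_1(\tilde S)$ for some $k$. For cycles $x,y$ in $\tilde S$, let $y^+$ be the normal push-off. The sum $\sum_k\lk(x,t^ky^+)t^k$ depends only on the classes of $x$ and $y$ in $H_1(\tilde S)$, and it is sesquilinear. This gives the first claim. The second follows since $\sum_k\lk(x,t^k\tilde d)t^k$ also depends only on the class of $x$.
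\end{proof}

We use the standard surgery description of the Alexander polynomial in the following form.

\begin{lem}[{\cite[Chapter 7]{Rolfsen}}]\label{lem:alex}
Let $W$ be the exterior of the unknot $O\subset S^3$. Let $c_1,\dots,c_k$ be null-homologous knots in $W$ which form a trivial link in $S^3$, with their Seifert framings. Suppose that $P(c_i,c_j)=0$ for $i\ne j$, and let $\varepsilon=\pm1$. Then $\varepsilon$-surgery on all the $c_i$ turns $O$ into a knot $K\subset S^3$ with the same meridian and preferred longitude on $\partial W$, and
\[ \Delta_K(t)=\prod_{i}\bigl(1+\varepsilon P(c_i)\bigr). \]
\end{lem}

\subsection{An open book}

Fix $n\ge1$. Let $Y$ be the open book whose page is an annulus with core $a$ and whose monodromy is $\tau_a^n$, where $\tau_a$ is the Dehn twist. Then $|H_1(Y)|=n$.

Regard $a$ as a knot in a page, framed by the page. Its exterior is obtained from $(\text{pair of pants})\times S^1$, whose fibres are parallel to $a$, by filling two boundary tori along slopes which meet the fibre once. So the exterior is a solid torus, and the push-off of $a$ is a longitude of this solid torus. Hence surgery on $a$ gives $S^3$, and the dual is an unknot with framing $\pm n$.

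Now plumb a Hopf band with core $b$ onto the page containing $a$. This gives a new open book of the same manifold $Y$; see \cite[Section~2]{Etnyre}. Its page $F$ is a once-punctured torus. We choose the sign of the Hopf band so that the monodromy $\varphi$ is the product of $\tau_a^n$ and $\tau_b^{-1}$. Then $\varphi$ acts on $H_1(F)$ with trace $n+2$.

Write the exterior of the binding as
\[ F\times\R\,/\,(x,s+1)\sim(\varphi(x),s), \]
with the plumbed page at the level $1/4$. The map $(x,s)\mapsto(\varphi(x),s)$ extends by the identity to a diffeomorphism $\psi$ of $Y$. Put
\[ H=F\times[0,\tfrac12],\qquad A=\partial F\times[0,\tfrac12],\qquad u_j=\varphi^j(a)\times\{\tfrac14\}\quad(j\ge0). \]
All curves in pages are framed by the page. The map $\psi$ preserves $H$, fixes $A$ pointwise, and sends $u_j$ to $u_{j+1}$. Therefore the exterior $W_j$ of $u_j$ is a solid torus, and surgery on $u_j$ gives $S^3$ with dual an unknot.

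\subsection{Construction}

Let $H'$ be the closure of $Y\setminus H$. Choose a band $\beta\subset H'$ which meets $H$ only in two attaching arcs, one on each component of $\partial A$. We choose it so that $A\cup\beta$ is orientable and the associated loop $\ell$ is homologous to $a\times\{1/2\}$ in $H'$. Put
\[ c=\partial(A\cup\beta). \]
Thus $c$ is a double along $\ell$ of the core $\gamma$ of $A$.

\begin{lem}\label{lem:disc}
Perform surgery on one or two non-separating curves lying in distinct pages $F\times\{s\}$ with $0<s<1/2$. Then $c$ bounds a disc in the resulting manifold.
\end{lem}

\begin{proof}
The knot $c$ also bounds the surface $(F\times\{0\})\cup\beta\cup(F\times\{1/2\})$. Let $x\times\{s\}$ be the lowest surgery curve. The vertical annulus below it, together with a meridian disc of the attached solid torus, is a disc bounded by $x\times\{0\}$. Compression along this disc turns $F\times\{0\}$ into a disc. In the same way, the highest surgery curve turns $F\times\{1/2\}$ into a disc. The two compressing discs are disjoint, and they miss $\beta$. We are left with two discs joined by a band.
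\end{proof}

Define integers $w_j$ by
\begin{equation}\label{eq:w}
w_0=w_1=1,\qquad w_{j+1}=(n+2)w_j-w_{j-1}.
\end{equation}
By induction, $w_{j+1}\ge2w_j$ for $j\ge1$.

\begin{lem}\label{lem:selflink}
There is a sign $\eta$, independent of $j$, such that $P(c)=\eta\,\delta_1\delta_{w_j}$ in $W_j$.
\end{lem}

\begin{proof}
Applying $\psi^{-j}$, we may work in $W_0$. This leaves $A$ unchanged and replaces $\ell$ by $\psi^{-j}(\ell)$. Identify $H_1(W_0)$ with $\Z$ so that the push-off of $u_0$ has class $1$.

We first compute $P(\gamma)$. The Hopf band was plumbed in a ball lying on one side of the old page. Push $F\times\{1/4\}$ slightly to that side, obtaining $F^+\subset W_0$ with curves $a^+$ and $b^+$. The curve $b^+$ lies in the interior of the ball, which misses $u_0$. There it is an unknot with framing $\eta=\pm1$, so $P(b^+)=\eta$. The knot $\partial F^+$ is a double of $b^+$ along $a^+$, and it is isotopic to $\gamma$ as a framed knot in $W_0$. Since $a^+$ has class $1$, Lemma~\ref{lem:double} gives $P(\gamma)=\eta\delta_1$.

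By Lemma~\ref{lem:double} again, it remains to show that $\psi^{-j}(\ell)$ has class $w_j$. It is homologous in $H'\subset W_0$ to $\varphi^{-j}(a)\times\{1/2\}$. For $j=0$ this curve is joined to $u_0$ by the annulus $a\times[1/4,1/2]$. For $j=1$ it equals $a\times\{-1/2\}$, which is joined to $u_0$ by the embedded annulus $a\times[-1/2,1/4]$. So the class is $1$ in both cases. The recursion \eqref{eq:w} follows from $\varphi_*+\varphi_*^{-1}=(n+2)\,\mathrm{id}$ on $H_1(F)$.
\end{proof}

Let $M$ be the result of $(-\eta)$-surgery on $c\subset Y$, and regard each $u_j$ as a framed knot in $M$.

\begin{prop}\label{prop:knots}
Surgery on $u_j\subset M$ gives $S^3$. The dual knot $K_j$ has framing $\pm n$, with a sign independent of $j$, and
\[ \Delta_{K_j}(t)=1-\delta_1\delta_{w_j}. \]
\end{prop}

\begin{proof}
Perform the surgery on $u_j$ first. This gives $S^3$ with dual an unknot, whose framing $\pm n$ is independent of $j$ because of $\psi$. The knot $c$ bounds $A\cup\beta$ in the exterior $W_j$, and it is unknotted in $S^3$ by Lemma~\ref{lem:disc}. Now apply Lemmas~\ref{lem:alex} and~\ref{lem:selflink}.
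\end{proof}

\begin{rem}
The action of $\varphi$ on $H_1(F)$ is conjugate to $\left(\begin{smallmatrix}n+1&n\\1&1\end{smallmatrix}\right)$. This matrix also governs the operation $(*n)$ in the proof of \cite[Lemma~4.1]{AJ}, and our construction can be seen as an open book counterpart of that operation.
\end{rem}

\section{From 3-manifolds to traces}\label{sec:extension}

The next lemma is a form of the handle cancellation argument of Akbulut~\cite{Akbulut} and Piccirillo~\cite{Piccirillo}.

\begin{lem}\label{lem:trace}
Let $u$ and $u'$ be disjoint framed knots in a closed $3$-manifold $M$. Suppose that surgery on either one gives $S^3$, and that surgery on both gives $S^1\times S^2$. Let $K$ and $K'$ be the duals in $S^3$, with framings $m$ and $m'$. Then $X_K(m)\approx X_{K'}(m')$.
\end{lem}

\begin{proof}
Identify the result of surgery on $u\cup u'$ with $\partial(S^1\times B^3)$. Attach $2$-handles $h$ and $h'$ along the framed duals of $u$ and $u'$, and call the result $X$.

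The boundary of $(S^1\times B^3)\cup h'$ is the result of surgery on $u\subset M$, which is $S^3$. By Gabai's theorem~\cite{Gabai}, only the unknot has a surgery yielding $S^1\times S^2$. So the exterior of the attaching circle of $h'$ is a solid torus, and this circle meets a non-separating sphere exactly once. Such a sphere is isotopic to the belt sphere of the $1$-handle. Hence $(S^1\times B^3)\cup h'\approx B^4$. The remaining handle $h$ is attached along $K$ with framing $m$, so $X\approx X_K(m)$. By symmetry, $X\approx X_{K'}(m')$.
\end{proof}

\begin{theorem}\label{thm:trace}
The knots $K_j$ of Proposition~\ref{prop:knots}, with their framing $\pm n$, have diffeomorphic traces.
\end{theorem}

\begin{proof}
By framed isotopies in the interior of $H$, which misses $c$, move $u_j$ and $u_{j+1}$ to
\[ u=\varphi^j(a)\times\{\tfrac13\}=a\times\{j+\tfrac13\},\qquad
u'=\varphi^{j+1}(a)\times\{\tfrac16\}=a\times\{j+\tfrac76\}. \]
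In $Y$ they cobound the annulus $a\times[j+\frac13,j+\frac76]$. It is embedded because the interval has length less than $1$, and it induces the given framings. Thus $u'$ is a framed parallel copy of $u$ in $Y$. After surgery on $u$, it is a $0$-framed unknot in $S^3$. Hence surgery on $u\cup u'\subset Y$ gives $S^1\times S^2$.

By Lemma~\ref{lem:disc}, the knot $c$ bounds a disc in this $S^1\times S^2$, so $(\pm1)$-surgery on $c$ does not change the manifold. Therefore surgery on $u\cup u'\subset M$ also gives $S^1\times S^2$. Lemma~\ref{lem:trace} shows that $K_j$ and $K_{j+1}$ have the same trace.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\sigma_K(\theta)$ be the Levine--Tristram signature of $K$ at $e^{i\theta}$. We recall the following facts; see \cite{Levine}. The function $\sigma_K$ is locally constant away from the zeros of $\Delta_K(e^{i\theta})$, and its jump at any given point is a homomorphism on the algebraic concordance group. A class whose signature function vanishes almost everywhere has finite order.

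\begin{lem}\label{lem:indep}
Let $L_1,L_2,\dots$ be a finite or infinite sequence of knots. Suppose that, for each $j$, the function $\Delta_{L_j}(e^{i\theta})$ changes sign at a point $\theta_j\in(0,\pi)$ which is not a zero of $\Delta_{L_k}(e^{i\theta})$ for any $k<j$. Then the sequence is independent.
\end{lem}

\begin{proof}
Let $V$ be a $2g\times2g$ Seifert matrix of a knot $K$, and let $\omega=e^{i\theta}\ne1$. The Hermitian matrix $(1-\omega)V+(1-\bar\omega)V^T$ has determinant $(-|1-\omega|^2)^g\Delta_K(\omega)$. So, where $\Delta_K(\omega)\ne0$, its sign is $(-1)^{\sigma_K(\theta)/2}$. Hence $\sigma_{L_j}$ jumps at $\theta_j$, while $\sigma_{L_k}$ does not for $k<j$. In a nontrivial linear combination, let $j$ be the largest index with a nonzero coefficient. Then the signature function of the combination jumps at $\theta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
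Mirroring preserves independence and changes the sign of the framing. So, by Theorem~\ref{thm:trace}, it is enough to find an infinite independent subsequence of $K_0,K_1,\dots$ for each $n\ge1$. Proposition~\ref{prop:knots} gives
\[ \Delta_{K_j}(e^{i\theta})=1-16\sin^2(\theta/2)\sin^2(w_j\theta/2). \]
Take $\theta=k\pi/w_j$, where $k$ is an integer with $w_j/2\le k\le w_j$. The value is $1$ for even $k$, and at most $-7$ for odd $k$. Thus the function changes sign at least $\lfloor w_j/2\rfloor$ times in $(0,\pi)$.

Since $w_j\to\infty$, we can choose a subsequence in which each knot has more sign changes than the total number of zeros of all its predecessors. Lemma~\ref{lem:indep} applies to this subsequence.
\end{proof}

\section{Proof of Theorem~\ref{thm:slopes}}\label{sec:floer}

We show that the top group of knot Floer homology survives in $HF^+$ of a surgery, in a degree which depends quadratically on the genus. Two surgeries, or one non-integral surgery, then give incompatible estimates if the genus is large. Absolute gradings were used by McCoy~\cite{McCoy} to compare the genera of knots with a common large surgery. Gainullin~\cite{Gainullin} bounded the genus of the alternating knots with a given surgery. He also points out that, by the examples of Teragaito~\cite{Teragaito}, there is no such bound for general knots and slopes.

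\subsection{The mapping cone formula}

We work over $\Z/2$. Let $K$ have genus $g$ and mirror image $\overline K$. By \cite{OSknot,OSgenus}, the group $\HFK(K,s)$ is nonzero for $s=g$ and zero for $|s|>g$, and
\begin{equation}\label{eq:mirror}
\HFK_m(K,g)\cong\HFK_{2g-m}(\overline K,g).
\end{equation}
Let $C$ be the reduced model of $CFK^\infty(K)$, and put
\[ A_s=H_*(C\{i\ge0\text{ or }j\ge s\}),\qquad B=H_*(C\{i\ge0\}). \]
We use the following results of Ozsv\'ath and Szab\'o~\cite{OSrational}, in the form given in \cite[Section~2]{NW} and \cite[Sections~2 and~3]{Gainullin}.

\begin{enumerate}
\item[(H1)] The module $B$ is a tower $(\Z/2)[U^{-1}]$. There are $U$-equivariant maps $v,h\colon A_s\to B$ of degrees $0$ and $-2s$, and $v$ is induced by the projection. The image $A_s^T$ of a high power of $U$ in $A_s$ is a tower, on which $v$ and $h$ act as $U^{V_s}$ and $U^{V_s+s}$. We have $V_s=0$ for $s\ge g$, and $V_s-V_{s+1}\in\{0,1\}$ for all $s$.
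\item[(H2)] Let $r=p/q$ with $p,q>0$ coprime. Define
\[ D\colon\bigoplus_{k\in\Z}(k,A_{\lfloor k/q\rfloor})\to\bigoplus_{k\in\Z}(k,B),\qquad D(k,x)=(k,vx)+(k+p,hx). \]
The restriction of $D$ to the sum of the towers is onto, and $HF^+(M_K(r))\cong\ker D$ as graded $(\Z/2)[U]$-modules. Here $(k,x)$ has degree $\deg x+b_r(k)$, where the function $b_r\colon\Z\to\Q$ does not depend on $K$.
\end{enumerate}

Since $D$ is homogeneous, $b_r(k+p)=b_r(k)+2\lfloor k/q\rfloor$. Apply this $q$ times. As $k,k+p,\dots,k+(q-1)p$ run over all residues modulo $q$, we get
\[ b_r(k+pq)-b_r(k)=2k+(p-1)(q-1). \]
The function $(k^2-(p+q-1)k)/pq$ satisfies the same equation. The difference of the two is therefore periodic, and
\begin{equation}\label{eq:b}
b_r(k)=\frac{k^2-(p+q-1)k}{pq}+O(1),
\end{equation}
where the error is bounded in terms of $r$ alone.

\subsection{Bounds on the genus and the Alexander polynomial}

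\begin{lem}\label{lem:top}
Let $r=p/q>0$ and $g\ge2$. Suppose that $\HFK_m(K,g)\ne0$ and $\lfloor k/q\rfloor=g-1$. Then the kernel of $U^2$ on $HF^+(M_K(r))$ is nonzero in degree $m-2+b_r(k)$.
\end{lem}

\begin{proof}
Every generator of $C$ has $j-i\le g$. So the kernel of the projection
\[ C\{i\ge0\text{ or }j\ge g-1\}\to C\{i\ge0\} \]
is $C\{i=-1,\ j=g-1\}$. This is a copy of $\HFK(K,g)$ with degrees lowered by $2$, and $U$ acts on it by zero. Since $v$ is onto, this copy injects into $A_{g-1}$. We obtain a nonzero $x\in A_{g-1}$ of degree $m-2$ with $vx=0$ and $Ux=0$.

If $hx=0$, then $(k,x)$ is the required element of $\ker D$. Otherwise $hx$ is the lowest element of $B$. Put $s=\lfloor(k+p)/q\rfloor$. Then $s\ge g-1\ge1$, so $V_s\le1$. Choose a homogeneous $y\in A_s^T$ with $vy=hx$. It satisfies $U^{V_s+1}y=0$, and hence $U^2y=0$ and $hy=0$. Then $(k,x)+(k+p,y)$ is the required element.
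\end{proof}

\begin{prop}\label{prop:genus}
A family of knots which shares a non-integral surgery, or two surgeries with distinct nonzero slopes, has bounded genus.
\end{prop}

\begin{proof}
Let $K$ be a member of genus $g\ge2$, and choose $m$ with $\HFK_m(K,g)\ne0$. The constants below depend only on the shared slopes and the shared manifolds.

Let $r=p/q>0$ be a shared slope. The kernel of $U^2$ on $HF^+(M_K(r))$ is finite-dimensional and independent of $K$. By Lemma~\ref{lem:top},
\begin{equation}\label{eq:top}
m+b_r(k)=O(1)\qquad\text{whenever }\lfloor k/q\rfloor=g-1.
\end{equation}
If $q\ge2$, this holds both for $k=q(g-1)$ and for $k+1$. By \eqref{eq:b},
\[ O(1)=b_r(k+1)-b_r(k)=\frac{2g}{p}+O(1), \]
so $g$ is bounded. A negative non-integral slope is reduced to this case by mirroring.

For any shared slope $r>0$, equations \eqref{eq:b} and \eqref{eq:top} give
\begin{equation}\label{eq:quad}
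m+\frac{g^2}{r}=O(g).
\end{equation}
For a shared slope $r<0$, apply this to the mirror images, which share the $|r|$-surgery. By \eqref{eq:mirror} we obtain $2g-m+g^2/|r|=O(g)$, which is \eqref{eq:quad} again. If distinct nonzero slopes $r$ and $r'$ are shared, then $g^2(1/r-1/r')=O(g)$, so $g$ is bounded.
\end{proof}

The next lemma is a variant of a bound used in \cite{Gainullin}. We include a proof for completeness.

\begin{lem}\label{lem:coeff}
Let $r>0$ and $\rho=\dim HF_{\mathrm{red}}(M_K(r))$. Then $\dim\HFK(K,s)\le4\rho+2$ for every $s$. In particular, the coefficients of $\Delta_K$ are at most $4\rho+2$ in absolute value.
\end{lem}

\begin{proof}
Since $D$ is onto when restricted to the towers, the projection of $\ker D$ to the sum of the quotients $A_{\lfloor k/q\rfloor}/A^T_{\lfloor k/q\rfloor}$ is onto. This projection kills the image of a high power of $U$, so it factors through $HF_{\mathrm{red}}$. Hence $\dim A_s/A_s^T\le\rho$ for every $s$.

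The natural map $A_s\to A_{s+1}$ sends $A_s^T$ onto $A_{s+1}^T$, with kernel of dimension $V_s-V_{s+1}\le1$. So its kernel and cokernel have total dimension at most $2\rho+1$. On the chain level it is a surjection with kernel $C_s=C\{i<0,\ j=s\}$. Therefore $\dim H_*(C_s)\le2\rho+1$. Finally, $UC_s$ is a subcomplex of $C_{s-1}$, and the quotient is a copy of $\HFK(K,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2).

Suppose that a family has only finitely many Alexander polynomials. Their zeros cut the circle into finitely many arcs, on which all the signature functions are constant. So the family spans a subgroup of finite rank in the algebraic concordance group. This proves (2)$\Rightarrow$(3).

The manifold $M_K(0)$ determines $\Delta_K$, and it determines the genus of $K$ by \cite{Gabai}. So each of (3) and (4) implies $0\notin\mathcal S$. Now Lemma~\ref{lem:coeff}, applied to the family or its mirror image, bounds the coefficients of the Alexander polynomials. Since the degree of $\Delta_K$ is at most the genus, (3)$\Rightarrow$(4) follows. Proposition~\ref{prop:genus} gives (4)$\Rightarrow$(1).
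\end{proof}

\section{Finite families}\label{sec:finite}

\subsection{A Brunnian curve}

We need a knot which becomes trivial after any one of several Dehn fillings. The following is a version of the familiar construction of Brunnian links by iterated doubling. For two fillings, a related Whitehead-type clasping of two meridians is used in \cite{HPW}.

\begin{lem}\label{lem:brunnian}
Let $Z$ be a boundary connected sum of solid tori $Z_1,\dots,Z_k$, and let $\lambda_i\subset\partial Z$ be a longitude of $Z_i$. There is a framed knot $c\subset Z$ with the following properties.
\begin{enumerate}
\item It is obtained from a $(+1)$-framed unknot in a ball by doubling successively, in $Z$, along loops homologous to $\lambda_1,\dots,\lambda_k$.
\item For each $i$, it bounds a disc in $Z\cup h_i$, where $h_i$ is a $2$-handle attached along $\lambda_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct $c$ by induction, together with an arc $\alpha$ from $c$ to $\partial Z\setminus\bigcup\lambda_i$ which meets the discs in (2) only at its initial point. For $k=0$, the manifold $Z$ is a ball, $c$ is the framed unknot, and $\alpha$ is arbitrary.

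Given $(Z,c,\alpha)$, attach $Z_{k+1}$ along a small disc around the end of $\alpha$. Take a thin annulus $A$ with core $c$ which induces its framing and is normal to $\alpha$. Let $\ell$ be a loop which crosses $A$ once, runs out along $\alpha$, goes round $Z_{k+1}$ parallel to $\lambda_{k+1}$, and returns along $\alpha$. Then $\ell$ and $\lambda_{k+1}$ cobound an annulus $R$, made of a thin strip along $\alpha$ and an annulus in $Z_{k+1}$. Thicken $\ell\setminus A$ to a thin band normal to $R$. Together with $A$, it forms a once-punctured torus $S$. The new knot is $\partial S$.

The union of $R$ and the core of $h_{k+1}$ is a compressing disc for $S$, with boundary $\ell$. Next let $1\le i\le k$. Then $c$ is itself a double, so its framing is the Seifert framing. After an isotopy near $c$, the disc bounded by $c$ in $Z\cup h_i$ therefore leaves $A$ normally, on the side opposite to $\alpha$. It misses the thin band, so it is also a compressing disc for $S$. In each case, compressing $S$ gives a disc bounded by $\partial S$.

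For the new arc, join a side of the band to the boundary inside $Z_{k+1}$, avoiding $R$ and $S$.
\end{proof}

\subsection{Rational slopes}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $r=p/q$ with $p\ne0$. Let $W$ be the exterior of the unknot $O$, with meridian $\mu$ generating $H_1(W)=\Z$. Write
\[ Y=M_O(r)=W\cup(D^2\times S^1). \]
Let $m=\partial D^2\times\{1\}$ and $l=\{1\}\times S^1$, oriented so that they have classes $p$ and $s$ in $H_1(W)$. On $\partial W$ we have $\mu=xm+yl$ with $|y|=|q|$. Changing the product structure of $D^2\times S^1$ changes $s$ by any multiple of $p$. So we may assume that $w=|ys|\ge2$.

Take parallel cores $u_i=\{z_i\}\times S^1$ for $0\le i\le N$, and let $E\subset Y$ be their exterior. On the $i$th boundary torus $T_i$, the product structure gives curves $m_i$ and $l_i$. Put $\mu_i=xm_i+yl_i$. For each $j$, the exterior $W_j$ of $u_j$ alone is identified with $W$ so that $\mu_j$ and $m_j$ correspond to $\mu$ and $m$. In $H_1(W_j)$, the curve $\mu_j$ has class $1$. For $i\ne j$, the curve $m_i$ bounds a disc in $W_j$ and $l_i$ is parallel to $l_j$, so $\mu_i$ has class $ys=\pm w$.

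Put $e_j=j$ for $1\le j\le N$, let $e_0$ be a large integer, and put $e=e_0+\dots+e_N$. Embed the handlebody $Z$ of Lemma~\ref{lem:brunnian}, with $k=e$, in $E$. We do this preserving orientation, and so that $e_i$ of its longitudes lie on $T_i$ with slope $\mu_i$ for each $i$. Let $M$ be the result of $(-1)$-surgery on $c\subset Y$.

Fix $1\le j\le N$. Filling $W_j$ along $\mu_j$ gives $S^3$ with dual an unknot. There $c$ bounds a disc, by Lemma~\ref{lem:brunnian}. Lemmas~\ref{lem:double} and~\ref{lem:alex} now give a knot $L_j\subset S^3$ with
\[ M_{L_j}(r)\approx M,\qquad \Delta_{L_j}=1-f_j,\qquad f_j=\delta_1^{\,j}\,\delta_w^{\,e-j}. \]

For $t=e^{i\theta}$ with $0<\theta\le\pi/w$, the functions $\delta_1$ and $\delta_w$ are strictly increasing, and $0<\delta_1<\delta_w$. So each $f_j$ increases strictly from $0$, and $f_1>f_2>\dots>f_N$. At $\theta=\pi/w$ we have $\delta_w=4$, so $f_N>1$ there if $e_0$ is large. Hence $\Delta_{L_j}$ has exactly one zero $\theta_j$ in $(0,\pi/w)$, it changes sign there, and $\theta_1<\dots<\theta_N$. By Lemma~\ref{lem:indep}, the knots $L_1,\dots,L_N$ are independent.
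\end{proof}

\subsection{Three framings}

The idea is that an odd permutation of a list with a repeated entry has the same effect as some even permutation.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A circle bundle over $S^2$ with even Euler number is the unit bundle of a tensor power of the tangent bundle. So $SO(3)$ acts on it by bundle maps. Let $A_4\subset SO(3)$ be the rotation group of a regular tetrahedron. Remove invariant neighbourhoods of the fibres over the four vertices, and call the result $E$.

Each boundary torus $T_i$ $(0\le i\le3)$ carries the fibre $f$ and the meridian $m_i$. An element $\pi\in A_4$ sends $(T_i,m_i,f)$ to $(T_{\pi(i)},m_{\pi(i)},f)$. Since $n_1+n_2+n_3$ is even, we can choose the bundle so that
\[ m_0+m_1+m_2+m_3=(n_1+n_2+n_3)f\quad\text{in }H_1(E). \]

By \emph{filling $T_i$ with $k$} we mean filling along $m_i-kf$. Fill $T_1,T_2,T_3$ with $n_1,n_2,n_3$ in any order. The result is a solid torus whose homology is generated by $f$. In it, $m_i$ has class equal to the filling number for $i\ge1$, and $m_0$ has class $0$. So it is the exterior of an unknot with meridian $f$ and longitude $m_0$. Orient $E$ so that filling $T_0$ with $k$ is $k$-surgery on this unknot.

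Put $(z_0,z_1,z_2,z_3)=(0,n_1,n_2,n_3)$. The $24$ permutations of this vector are distinct. None is the negative of another, because three nonzero integers do not form a set invariant under a change of sign. Hence we can choose integers $\kappa_0,\dots,\kappa_3$ such that the numbers
\[ w_\pi=\sum_i\kappa_iz_{\pi(i)}\qquad(\pi\in S_4) \]
have distinct squares.

Embed the handlebody $Z$ of Lemma~\ref{lem:brunnian}, with $k=5$, in $E$, preserving orientation. Four of its longitudes are to be fibres, one on each $T_i$, and the fifth is to represent $\sum\kappa_im_i$. Choose the four fibres over points in distinct free orbits of $A_4$. The rest of $Z$ is a neighbourhood of a graph, and the action is free outside finitely many fibres. So, by general position, we may assume that the twelve translates $\pi(Z)$ are disjoint.

Let $E'$ be the result of $(-1)$-surgery on the twelve knots $\pi(c)$. Each $\pi\in A_4$ induces an orientation-preserving diffeomorphism of $E'$ which acts on the boundary as before. If any one $T_i$ is filled along $f$, then the twelve knots bound disjoint discs, by Lemma~\ref{lem:brunnian}.

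Fill $T_0\subset\partial E'$ along $f$, and fill $T_1,T_2,T_3$ with $n_1,n_2,n_3$. By Lemma~\ref{lem:alex} we get $S^3$, and we let $K$ be the core of the filling of $T_0$. Define $K'$ in the same way from $n_2,n_1,n_3$.

\emph{The Alexander polynomials differ.} The twelve knots come from unknots in disjoint balls by doubling inside disjoint handlebodies. So Lemma~\ref{lem:double} shows that $P(\pi(c),\pi'(c))=0$ for $\pi\ne\pi'$. Lemmas~\ref{lem:double} and~\ref{lem:alex} give
\[ \Delta_K=\prod_{\pi\text{ even}}\bigl(1-\delta_1^4\delta_{w_\pi}\bigr),\qquad
\Delta_{K'}=\prod_{\pi\text{ odd}}\bigl(1-\delta_1^4\delta_{w_\pi}\bigr). \]
Substitute $t=e^x$. For $k\ge1$, the coefficient of $x^{8+2k}$ in $\log(1-\delta_1^4\delta_w)$ is a polynomial in $w^2$ of degree exactly $k$. Indeed, the term $-\delta_1^4\delta_w$ contributes $2w^{2k}/(2k)!$, and all other contributions have lower degree in $w$. So each product determines the power sums of its twelve numbers $w_\pi^2$, and hence these numbers themselves. Therefore $\Delta_K\ne\Delta_{K'}$.

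\emph{The traces agree.} Fix $i\in\{1,2,3\}$, and let $M$ be the filling of $E'$ with $(n_i,n_1,n_2,n_3)$. Let $u$ and $u'$ be the cores of the fillings of $T_0$ and $T_i$, framed by $f$. Surgery on $u$ gives $S^3$, and the dual is $K$ with framing $n_i$.

The even permutation $(0\ i)\circ(1\ 2)$ induces a diffeomorphism from the filling with $(n_i,n_2,n_1,n_3)$ to $M$, and it sends $T_0$ to $T_i$. So surgery on $u'$ gives $S^3$, and the dual is $K'$ with framing $n_i$.

Surgery on both amounts to filling $T_0$ and $T_i$ along $f$. For $E$, this gives $T^2\times I$ filled along the same slope at both ends, which is $S^1\times S^2$. The same holds for $E'$, since the twelve knots bound disjoint discs there. Lemma~\ref{lem:trace} now gives $X_K(n_i)\approx X_{K'}(n_i)$.
\end{proof}

\subsection{What remains open}

Cooper and Lackenby~\cite{CL} proved that only finitely many hyperbolic knots can share a $p/q$-surgery when $|q|>22$. Theorem~\ref{thm:slopes} applies to all knots and all slopes, but it bounds only the genus and the Alexander polynomial. The following questions are not settled here.

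\begin{ques}\label{ques:open}
\textup{(a)} Can infinitely many distinct knots share a non-integral surgery, or two surgeries? By Theorem~\ref{thm:slopes}, such knots would have bounded genus and only finitely many Alexander polynomials.

\textup{(b)} Can infinitely many knots which are mutually distinct in smooth concordance share a $0$-trace?
\end{ques}

\end{document}
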